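\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{example}[theorem]{Example}

\newcommand{\atr}{\ensuremath{\mathsf{ATR}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\subty}{\mathrel{\leq:}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bl}{\mathbf{1}}
\newcommand{\conso}{\mathsf{c}_{\bo}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\crec}{\mathsf{crec}}
\newcommand{\cond}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\Iter}{\mathrm{Iter}}
\newcommand{\fn}[1]{\mathit{#1}}
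\newcommand{\Case}[1]{\smallskip\noindent\textsc{Case:} \emph{#1}.}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1.}\enspace}

\title{A Shortcut through Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danner and Royer's \atr{} is a call-by-value language whose types are
designed so that all programs run in second-order polynomial time, and so
that the programs of unhindered type compute exactly the basic feasible
functionals of type-levels 1 and 2. We give a short, self-contained proof of
both properties. The upper bound is one induction on typing derivations. Each
bound in it is a single natural number, which says how often a growth
function is to be iterated. No typed calculus of polynomials and no
time-complexity semantics is needed. Completeness comes from a loop whose
argument is a machine history that serves as its own clock. As originally
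printed, the \emph{Shift} rule of \atr{} has instances that make the theorem
false. We determine exactly which instances these are, and our proof covers
all the others.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\begin{quote}
\emph{Simplicity does not precede complexity, but follows it.}\\
\hbox{}\hfill --- Alan Perlis
\end{quote}

\medskip
In \cite{DR07}, Danner and Royer introduced \atr, a fragment of call-by-value
$\mathsf{PCF}$ with ramified types and clocked recursion. In it, combinators
such as recursion on notation are ordinary programs and yet cannot be used to
leave polynomial time. Their main theorem has two parts.
\begin{enumerate}
\item Every typed expression, open or closed, has effectively obtainable
second-order polynomial bounds on the size of its value and on the cost of
evaluating it on the CEK machine \cite[Theorems 43 and 79, Corollary 81]{DR07}.
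\item At the types that place no restriction on their inputs, the closed
expressions compute exactly the basic feasible functionals
\cite[Theorem 84]{DR07}.
\end{enumerate}
The proof of the first part takes ten sections. It builds a typed calculus of
size polynomials, with notions of shadowed, strict, chary and safe terms, and
then a semantics of costs and potentials, a logical relation tying this to
the machine, and a decomposition theorem for affine variables. The simplest
later treatment we know of \cite{DR09} streamlines that semantics, but keeps
it and the safe polynomials, and refers to \cite{DR07} for parts of the
argument. For completeness, \cite{DR07} appeals to a simulation in another
formalism \cite{IKR01}.

Theorems~\ref{t:bound} and~\ref{t:bff} below prove the two parts directly.
Three observations replace the apparatus.
\begin{itemize}
\item Suppose one function $g$ bounds the growth of all the inputs and is at
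least quadratic. Then any second-order polynomial in the inputs is at most an
iterate $g^c(0)$. Substitution of polynomials becomes multiplication of
exponents.
\item To bound a result of label $\ell$, we need only know which inputs have
labels below, equal to, or above $\ell$. Those below are absorbed into $g$.
Those equal to $\ell$ contribute one further number $r$. Those above are
ignored.
\item Free variables and arguments both have type-level at most 1, so one
invariant can treat them alike. Abstraction is then trivial, and type-level 2
needs no theory of its own.
\end{itemize}

One correction is unavoidable. Read literally, the \emph{Shift} rule of
\cite{DR07} gives an unhindered type to a functional of exponential growth
(Example~\ref{e:false}), so both parts are false as printed. We attach three
side conditions to the rule. Two of them already appear in Danner and Royer's
work, one as an asserted property of the rule and one as a later amendment.
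The conditions give up no sound instance of the rule: admitting any one
nontrivial shift that they exclude yields a program with at least exponential
run time (Proposition~\ref{p:forced}).

\subsection*{Outline}
\S\ref{S:defs} and \S\ref{S:atr} give the definitions. The proof of the upper
bound is all in \S\ref{S:inv} and \S\ref{S:bound}. Completeness is in
\S\ref{S:comp}. \S\ref{S:shift}, on which nothing else depends, justifies the
side conditions, and \S\ref{S:finis} concludes. No lemma of \cite{DR07} is
used.

\section{Notation and conventions}\label{S:defs}

\subsection{Strings and oracles}
Strings are over $\{\bo,\bl\}$, and $\epsilon$ is the empty string. An
\emph{oracle} is a total function from $k$-tuples of strings to strings, for
some $k\geq1$. Its \emph{length} is
$|f|(n_1,\dots,n_k)=\max\{\,|f(\vec x)| : |x_i|\leq n_i\text{ for all }i\,\}$.
We write $m\vee n$ for $\max(m,n)$ and $|\vec x|$ for $\max_i|x_i|$. An empty
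maximum is $0$.

\subsection{Basic feasibility}\label{S:bffdef}
\emph{Second-order polynomials} are built from constants and number variables
by addition, multiplication and application of function variables. A
functional of type-level 1 or 2 is a \emph{basic feasible functional} (BFF)
when an oracle Turing machine computes it in time bounded by a second-order
polynomial in the lengths of its arguments. A query is charged the length of
its answer. This is Kapron and Cook's characterization \cite{KC96}, and at
level 1 it is ordinary polynomial time. Like \cite{DR07}, we take for granted
the routine simulations, with polynomial overhead, between standard machine
models. Here these are Turing machines, multi-stack machines and the CEK
machine \cite{FF87}.

\subsection{Gauges}\label{S:gauges}
A \emph{gauge} is a nondecreasing $g\colon\mathbb N\to\mathbb N$ with
$g(n)\geq(n+2)^2$ for all $n$. We write $g^c$ for the $c$-fold
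\emph{composition} of $g$. For $c\geq1$ this is again a gauge, and
$g^c\leq g^{c+1}$. Note that $g^c(n)\geq n+4c$, and that $u+v$ and
$(u+2)(v+2)$ are at most $g(u\vee v)$. Hence any fixed polynomial in numbers
$g^{c_1}(0),\dots,g^{c_j}(0)$ is at most $g^c(0)$, for a $c$ that is
computable from the polynomial and the $c_i$ and is independent of $g$. We
use this without further comment.

\section{Affine tiered recursion}\label{S:atr}

\subsection*{Syntax}
With $a$ ranging over strings, the expressions are
\begin{align*}
 e \;::=\;{}& a \mid x \mid \op\;e \mid \down\;e\;e \mid \cond{e}{e}{e}\\
 &{}\mid \lambda x.\,e \mid e\;e \mid \crec\;a\;(\lambda_r f.\,e).
\end{align*}
Here $\op$ is one of $\conso$ and $\mathsf c_{\bl}$ (prefix a symbol),
$\mathsf d$ (delete the first symbol, if any), and $\mathsf t_{\bo}$ and
$\mathsf t_{\bl}$ (return $\bo$ if the string begins with the given symbol,
and $\epsilon$ if not). The value of $\down\;x\;y$ is $x$ if $|x|\leq|y|$,
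and $\epsilon$ otherwise. A conditional takes nonempty strings as true, and
the test $|x|\leq|y|$ abbreviates $\down\,(\conso\,x)\,(\conso\,y)$. A
variable bound by $\lambda_r$ is a \emph{recursor}.

\subsection*{Types}
We number the labels $\varepsilon,\diamond,\Box\diamond,\dots$ of \cite{DR07}
as $0,1,2,\dots$. The even labels are the \emph{oracular} ones and the odd
labels the \emph{computational} ones. The types are the simple types of level
at most 2 over base types $\N_0,\N_1,\dots$, each of which denotes the set of
strings. So each type has the form
\[
 \gamma=(\sigma_1,\dots,\sigma_k)\to\N_\ell \qquad (k\geq0),
\]
read in curried fashion, with each $\sigma_i$ of level at most 1. Put
$\tail(\gamma)=\ell$. Variables have types of level at most 1. The
\emph{shape} of $\gamma$ is the result of erasing its labels. We call
$\gamma$ \emph{unhindered} when each $\sigma_i$ is unhindered and has tail
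less than $\ell$.

Let $\gamma'=(\sigma_1',\dots,\sigma_k')\to\N_{\ell'}$. Then
$\gamma\subty\gamma'$ means that $\ell\leq\ell'$ and $\sigma_i'\subty\sigma_i$
for each $i$. The \emph{shifts-to} relation $\gamma\propto\gamma'$ means that
\begin{enumerate}
\item[(i)] $\ell'-\ell$ is even and nonnegative, and
 $\sigma_i\propto\sigma_i'$ for each $i$;
\item[(ii)] $\tail(\sigma_i)=\ell$ implies $\tail(\sigma_i')=\ell'$; and
\item[(iii)] $\ell'-\ell\geq 2D$.
\end{enumerate}
At levels 0 and 1, $2D$ is the greatest $\tail(\sigma_i')-\tail(\sigma_i)$
with $\tail(\sigma_i)\leq\ell$. At level 2, $D$ is given by a recursion
\cite[Definition 9]{DR07} whose value matters only in Example~\ref{e:false}.

\subsection*{Typing rules}
The rules are in Figure~\ref{f:rules}. The \emph{tail terms} of $A$ are $A$
itself, the bodies of tail terms that are abstractions, and the branches of
tail terms that are conditionals. The side conditions of $\crec$\emph{-I} are
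that each occurrence of $f$ in $A$ is the head of a tail term
$f\,e_1\dots e_j$, and that
$\gamma=(\N_{\ell_1},\dots,\N_{\ell_k})\to\N_\ell$ with $k\geq1$, where
\begin{equation}\label{e:R}
 \text{every odd $\ell_i$ is greater than $\ell_1$.}
\end{equation}
In particular, $\ell_1$ is even.

\begin{figure}[t]\small
\begin{gather*}
 \textit{Zero-I: }\frac{}{\Gamma\vdash\epsilon:\N_0}\qquad
 \textit{Const-I: }\frac{}{\Gamma\vdash a:\N_1}\qquad
 \textit{Id-I: }\frac{}{\Gamma,x:\sigma\vdash x:\sigma}\\[1ex]
 \op\textit{-I: }\frac{\Gamma\vdash e:\N_\ell}{\Gamma\vdash\op\;e:\N_\ell}
   \;(\ell\text{ odd})\qquad
 \down\textit{-I: }\frac{\Gamma\vdash e_0:\N_p\quad\Gamma\vdash e_1:\N_\ell}
   {\Gamma\vdash\down\;e_0\;e_1:\N_\ell}\\[1ex]
 \mathsf{if}\textit{-I: }\frac{\Gamma\vdash e_0:\N_p\quad
   \Gamma\vdash e_1:\N_\ell\quad\Gamma\vdash e_2:\N_\ell}
   {\Gamma\vdash\cond{e_0}{e_1}{e_2}:\N_\ell}\\[1ex]
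 {\to}\textit{-I: }\frac{\Gamma,x:\sigma\vdash e:\gamma}
   {\Gamma\vdash\lambda x.\,e:\sigma\to\gamma}\qquad
 {\to}\textit{-E: }\frac{\Gamma\vdash e_0:\sigma\to\gamma\quad
   \Gamma\vdash e_1:\sigma}{\Gamma\vdash e_0\;e_1:\gamma}\\[1ex]
 \textit{Subsumption: }\frac{\Gamma\vdash e:\gamma}{\Gamma\vdash e:\gamma'}
   \;(\gamma\subty\gamma')\qquad
 \textit{Shift: }\frac{\Gamma\vdash e:\gamma}{\Gamma\vdash e:\gamma'}
   \;(\gamma\propto\gamma')\\[1ex]
 \crec\textit{-I: }\frac{\Gamma,f:\gamma\vdash A:\gamma}
   {\Gamma\vdash\crec\;a\;(\lambda_r f.\,A):\gamma}
\end{gather*}
\caption{The typing rules. See the text for the side conditions of
\emph{Shift} and $\crec$\emph{-I}.}\label{f:rules}
\end{figure}

The contexts of \cite{DR07} keep the recursor in a separate affine zone. We
merge the two zones. This can only add typable terms, so our upper bounds
hold for the zoned system too. The programs of \S\ref{S:comp} and
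\S\ref{S:shift} never use a recursor in a test, an operand or an inner
recursion, so they are typable with zones as well.

\subsubsection*{Shift}
In the notation above, we require the following of each use of \emph{Shift}.
\begin{enumerate}
\item[(P1)] If $\tail(\sigma_i)<\ell$, then $\tail(\sigma_i')<\ell'$.
\item[(P2)] If an argument of $\sigma_i$ has a label above $\tail(\sigma_i)$,
 then its label in $\sigma_i'$ is above $\tail(\sigma_i')$.
\item[(P3)] No recursor of an enclosing $\crec$ is free in $e$.
\end{enumerate}
Below level 2, (P1) and (P2) are automatic. Condition (P1) is stated as a
property of $\propto$ in the proof of \cite[Theorem 34]{DR07}, and (P3) is
imposed in \cite{DR09}. We have not seen (P2) elsewhere.
\textbf{N.B.} From here on, \atr{} means the system with these conditions.

\subsection*{Evaluation and its cost}
At run time, expressions may contain oracles as constants. A \emph{value} is
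a string, an oracle or a closed abstraction. We use the usual big-step,
call-by-value evaluation by substitution. A value evaluates to itself. An
oracle applied to a string gives an oracle with one argument fewer, or a
string. A conditional evaluates its test and one branch. Finally,
$\crec\;a\;(\lambda_r f.\,A)$ evaluates to\footnote{This is the reduction
rule of \cite{DR07}. The machine rule printed there has $<$ for $\leq$. Our
upper bounds hold for either.}
\[
 \lambda x_1,\dots,x_k.\;
 \cond{|a|\leq|x_1|}{A[f:=\crec\;(\bo a)\;(\lambda_r f.\,A)]\;\vec x}{\epsilon}.
\]

The \emph{weight} of a closed term is the number of nodes in its evaluation
tree plus the greatest length of a string that is the value at a node. It is
$\infty$ if the evaluation diverges. The CEK machine of \cite[\S11]{DR07}
traverses this tree, representing substitutions by environments, and takes at
most three steps per node. Beyond unit cost per step, it charges the length of
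a string looked up, the length of an oracle answer, and the lengths of the two
operands of a $\down$. So
\begin{equation}\label{e:cek}
 \text{a term of weight $w$ has CEK cost at most $3w^2$.}
\end{equation}

\subsection*{Inputs}
A choice of \emph{inputs} for $\Gamma\vdash e:(\vec\sigma)\to\N_\ell$ consists
of a substitution $\rho$ of values for the free variables of $e$, together
with values $\vec v$ for the arguments. Each input has a type, given by
$\Gamma$ or $\vec\sigma$, and for now it need only have the right shape. The
\emph{run} on these inputs is the closed term $(e\rho)\,\vec v$. Its
\emph{result} is the string it evaluates to, if there is one.

For a list $\vec x$ of strings with labels $\ell_1,\dots,\ell_k$, and for a
label $p$, put
\[
 \lo_p(\vec x)=\max_{\ell_i<p}|x_i|,\qquad
 \eq_p(\vec x)=\max_{\ell_i=p}|x_i|,\qquad
 m\odot_p n=\begin{cases}m+n,&p\text{ odd};\\ m\vee n,&p\text{ even.}\end{cases}
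\]

\begin{definition}\label{d:tame}
A string or oracle $v$ is \emph{tame} at
$(\N_{\ell_1},\dots,\N_{\ell_k})\to\N_\ell$ when there is a nondecreasing
$h\colon\mathbb N\to\mathbb N$ such that, for all strings $\vec x$,
\[
 |v(\vec x)|\;\leq\;h(\lo_\ell(\vec x))\odot_\ell\eq_\ell(\vec x).
\]
The pointwise least such $h$ is the \emph{modulus} $\|v\|$.
\end{definition}

Every string $v$ is tame, and $\|v\|$ is the constant $|v|$. At an unhindered
type every oracle $v$ is tame, and $\|v\|(n)=|v|(n,\dots,n)$. At the other
types, \cite{DR07} admits only the \emph{well-tempered} oracles. By
Definitions 24, 30, 35 and 37 there, these satisfy the inequality above, and
$h$ is even an ordinary polynomial if some $\ell_i$ equals $\ell$. So the tame
inputs include all the inputs considered in that paper.

\begin{remark}
At those other types the polynomials of \cite{DR07} refer to bounds such as
$h$ through special combinators $\mathbf p$, $\mathbf q$ and $\mathbf r$. The
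modulus takes their place. Some such datum is needed. Let
$u:\N_1\to\N_0$ fix the strings of length at most $b$ and send all others to
$\epsilon$. Then $|u|(n)\leq n$ whatever $b$ is, but
$\crec\;\epsilon\;(\lambda_r f.\,\lambda x.\,f\,(u\,(\conso\,x)))\;\epsilon$
takes more than $b$ steps.
\end{remark}

\section{An invariant for size and time}\label{S:inv}

\emph{Convention:} $g$ ranges over gauges, $r$ over natural numbers, and $c$
over positive integers.

\begin{definition}\label{d:bounded}
Let $\tau=(\N_{\ell_1},\dots,\N_{\ell_k})\to\N_\ell$, where $k\geq0$, and let
$t$ be a closed term of the same shape.

(a) $t$ is \emph{$(g,r)$-bounded} at $\tau$ when, for all strings $\vec x$,
if $t\,\vec x$ evaluates to $y$, then
\[
 |y|\;\leq\;g(\lo_\ell(\vec x))\odot_\ell\bigl(r\vee\eq_\ell(\vec x)\bigr).
\]

(b) $t$ is \emph{$g$-fast} when $t\,\vec x$ has weight at most $g(|\vec x|)$
for all strings $\vec x$.
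\end{definition}

Thus a string $x$ is $(g,r)$-bounded at $\N_\ell$ when
$|x|\leq g(0)\odot_\ell r$, and is $g$-fast when $|x|<g(0)$. Both properties
persist when $g$ or $r$ is increased, and both pass from a term to its value.

\begin{definition}\label{d:good}
(a) Inputs are \emph{$(\ell,g,r)$-small} when those whose types have tail
less than $\ell$ are $(g,0)$-bounded and those whose types have tail $\ell$
are $(g,r)$-bounded. Nothing is required of the others.

(b) Inputs are \emph{$g$-feasible} when all of them are $(g,0)$-bounded and
$g$-fast.

(c) A judgment $\Gamma\vdash e:\gamma$ with $\tail(\gamma)=\ell$ is
\emph{$c$-good} when, for all $g$ and $r$:
\begin{enumerate}
\item[(S)] on $(\ell,g,r)$-small inputs, the result, if any, has length at
 most $g^c(0)\odot_\ell r$;
\item[(T)] on $g$-feasible inputs, the run has weight at most $g^c(0)$.
\end{enumerate}
\end{definition}

Inputs that are $(\ell,g,r)$-small are $(p,g,0)$-small for every $p<\ell$.
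Inputs that are $g$-feasible are $(p,g,0)$-small for every $p$. A $c$-good
judgment is $(c+1)$-good.

Goodness mentions $g^c$ only at $0$. Since it holds for \emph{all} gauges, it
nevertheless tells us how a run depends on its string inputs.

\begin{lemma}[Absorption]\label{l:absorb}
Suppose a judgment with tail $\ell$ is $c$-good. Take some of its inputs from
a list $\vec x$ of labeled strings, respecting the labels.

(a) If the remaining inputs are $(\ell,g,r)$-small, then the result, if any,
has length at most
$g^c(\lo_\ell(\vec x))\odot_\ell(r\vee\eq_\ell(\vec x))$.

(b) If the remaining inputs are $g$-feasible, then the run has weight at most
$g^c(|\vec x|)$.
\end{lemma}

\begin{proof}
The function $g_m(n)=g(m\vee n)$ is a gauge with $g\leq g_m$ and
$g_m^c(0)=g^c(m)$. For (a), take $m=\lo_\ell(\vec x)$. Then the inputs are
$(\ell,g_m,r\vee\eq_\ell(\vec x))$-small, and (S) applies. For (b), take
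$m=|\vec x|$. Then the inputs are $g_m$-feasible, and (T) applies.
\end{proof}

\begin{lemma}[Subtyping]\label{l:sub}
Suppose $\Gamma\vdash e:\gamma$ is $c$-good, $\gamma\subty\gamma'$, and
$\Gamma'(x)\subty\Gamma(x)$ for each $x$ free in $e$. Then
$\Gamma'\vdash e:\gamma'$ is $2c$-good.
\end{lemma}

\begin{proof}
Each input has an old type $\tau$ and a new type $\tau'\subty\tau$. We first
show:
\begin{quote}
($*$) If $v$ is $(g,r)$-bounded at $\tau'$, and either $r=0$ or
$\tail(\tau')=\tail(\tau)$, then $v$ is $(g^2,r)$-bounded at $\tau$.
\end{quote}
Fix arguments for $v$. Write $\lo$, $\eq$, $\odot$ for the quantities at
$\tau$, and $\lo'$, $\eq'$ for those at $\tau'$. Passing from $\tau'$ to
$\tau$ can only lower the argument labels and raise the tail, so
$\lo'\leq\lo$. If the tails are equal, then $\eq'\leq\lo\vee\eq$, and the
bound at $\tau'$ is at most $(g(\lo)+\lo)\odot(r\vee\eq)$. If they differ,
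then $r=0$ and $\eq'\leq\lo$, and it is at most $g(\lo)+\lo$. Since
$g(n)+n\leq g^2(n)$, this proves ($*$).

Let $\ell\leq\ell'$ be the tails of $\gamma$ and $\gamma'$. Put $s=r$ if
$\ell=\ell'$, and $s=0$ otherwise. By ($*$), inputs that are
$(\ell',g,r)$-small at the new types are $(\ell,g^2,s)$-small at the old
ones. The result then has length at most
$g^{2c}(0)\odot_\ell s\leq g^{2c}(0)\odot_{\ell'}r$, which is (S). Again by
($*$), inputs that are $g$-feasible at the new types are $g^2$-feasible at
the old ones, which gives (T).
\end{proof}

\section{Polynomial boundedness}\label{S:bound}

\begin{proposition}\label{p:good}
From a derivation of $\Gamma\vdash e:\gamma$ one can compute a $c$ for which
the judgment is $c$-good.
\end{proposition}

\begin{proof}
We use induction on the derivation. Let $\ell=\tail(\gamma)$, write $\odot$
for $\odot_\ell$, and let $c$ be an exponent that serves for all the premises
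of the last rule. By \S\ref{S:gauges}, it is enough to prove (S) and (T) with
$g^c(0)$ replaced by a polynomial in iterates of $g$ at $0$.

\Case{Zero-I, Const-I, $\op$-I, $\down$-I and $\mathsf{if}$-I}
A constant has a fixed length. An $\op$ adds at most one symbol, and there
$\odot$ is $+$. The result of a $\down$ is no longer than that of its second
operand. The result of a conditional is that of a branch. This gives (S). In
each case the weight is at most a constant plus the sum of the weights for
the premises, which gives (T).

\Case{Id-I}
The run is $v\,\vec x$, where $v$ and the strings $\vec x$ are inputs. In
(S), $v$ is $(g,r)$-bounded, $\lo_\ell(\vec x)\leq g(0)$, and
$\eq_\ell(\vec x)\leq g(0)\odot r$. So the result has length at most
$g^2(0)\odot g(0)\odot r$. In (T), $v$ is $g$-fast and $|\vec x|\leq g(0)$, so
the weight is at most $g^2(0)$.

\Case{$\to$-I}
The first argument $v$ of the conclusion becomes the value of $x$ in the
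premise. The two runs have the same result. The evaluation tree gains three
nodes, and the only string it can gain is $v$. So in (T) the weight grows by
at most $3+g(0)$.

\Case{$\to$-E}
Here $e=e_0\,e_1$ with $e_1:\sigma$. If $e_1\rho$ evaluates to $v$, then the
tree for $(e\rho)\,\vec v$ is the tree for $(e_0\rho)\,v\,\vec v$, with the
leaf for the operand $v$ replaced by the tree for $e_1\rho$.

In (S) we may assume that $v$ exists. Apply Lemma~\ref{l:absorb}(a) to $e_1$,
with $\vec x$ its arguments. It shows that $v$ is $(g^c,0)$-bounded if
$\tail(\sigma)<\ell$, and $(g^c,r)$-bounded if $\tail(\sigma)=\ell$. If
$\tail(\sigma)>\ell$, nothing is required of $v$. Hence the inputs of $e_0$
are $(\ell,g^c,r)$-small, and the result has length at most
$g^{c\cdot c}(0)\odot r$.

In (T), the two parts of Lemma~\ref{l:absorb} show that $e_1\rho$ is
$(g^c,0)$-bounded and $g^c$-fast. Applying it to empty strings shows that it
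has a value $v$ and weight at most $g^c(0)$. The inputs of $e_0$ are then
$g^c$-feasible, so the total weight is at most $g^{c\cdot c}(0)+g^c(0)$.

\Case{Subsumption}
This is Lemma~\ref{l:sub}.

\Case{Shift}
Let the premise have type $(\vec\sigma)\to\N_p$ and the conclusion type
$(\vec\sigma')\to\N_\ell$. The tails of $\sigma_i$ and $\sigma_i'$ have the
same parity. An argument of $\sigma_i$ that is below, at, or above the tail
remains so in $\sigma_i'$, by (iii) at level 1, (ii), and (P2) respectively.
So boundedness at $\sigma_i$ and at $\sigma_i'$ are the same property, and
(T) carries over. By (P1), (ii) and $p\leq\ell$, inputs that are
$(\ell,g,r)$-small for the conclusion are $(p,g,r)$-small for the premise.
Since $\odot_p$ is $\odot_\ell$, (S) carries over too.

\Case{$\crec$-I}
Here $e=\crec\;a\;(\lambda_r f.\,A)$ and
$\gamma=(\N_{\ell_1},\dots,\N_{\ell_k})\to\N_\ell$.

We first take $A$ apart. If $f$ is not free in $A$, we call $A\,\vec x$ the
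only \emph{exit}; its runs are those of $A$. Otherwise, since $f$ occurs only
at the heads of tail terms, $A=\lambda x_1,\dots,x_j.\,B$, where $B$ is a tree
of conditionals. The \emph{tests} of this tree are $f$-free, and each leaf is
either an $f$-free \emph{exit} or a call $f\,e_1\dots e_j$ with $f$-free
\emph{operands}. Conditionals have base type, so if $j<k$, then $B$ is a
single call that passes on $x_{j+1},\dots,x_k$ unchanged. We count these
variables as its remaining operands.

By (P3), the only coercion applied to a term containing $f$ is
\emph{Subsumption}. So the derivation declares each $x_i$ with a label at
least $\ell_i$, gives each exit a label at most $\ell$, and gives each $i$-th
operand a label at most $\ell_i$. Apply the induction hypothesis and
Lemma~\ref{l:sub}, and enlarge $c$. Then, in the context
$\Gamma,x_1:\N_{\ell_1},\dots,x_k:\N_{\ell_k}$, each exit is $c$-good at
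$\N_\ell$, each $i$-th operand at $\N_{\ell_i}$, and each test at some base
type.

A run of $e$ proceeds in \emph{rounds} $t=0,1,\dots$. Round $t$ starts with
strings $\vec x^{\,t}$, where $\vec x^{\,0}$ are the arguments of the run. If
$|a|+t>|x_1^t|$, the result is $\epsilon$. Otherwise the round evaluates some
tests, and then either an exit, which gives the result, or the operands of
one call, which give $\vec x^{\,t+1}$. Let $m_p=g^{(c+1)p}(0)$.

\smallskip
\emph{Claim:} For every label $p$ and every $r$, if the inputs are
$(p,g,r)$-small, then in each round $t$ that is reached,
\[
 \lo_p(\vec x^{\,t})\leq m_p\qquad\text{and}\qquad
 r\vee\eq_p(\vec x^{\,t})\leq m_{p+1}\odot_p r.
\]

We prove the Claim by induction on $p$. The first inequality follows from the
second one for the labels below $p$, taken with $r=0$. For the second, put
$R_t=r\vee\eq_p(\vec x^{\,t})$ and $q=g^c(m_p)$, so that $m_{p+1}=g(q)$.
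Smallness of the inputs, and Lemma~\ref{l:absorb}(a) for the operands of
label $p$, give
\[
 R_0\leq q\odot_p r\qquad\text{and}\qquad R_{t+1}\leq q\odot_p R_t .
\]
If $p$ is even, it follows that $R_t\leq q\vee r$. If no $\ell_i$ equals $p$,
then $R_t=r$. In the remaining case, \eqref{e:R} gives $\ell_1<p$. Then
$|x_1^t|\leq m_p$ in every round, so only rounds $t\leq m_p+1$ are reached.
Hence $R_t\leq(m_p+2)\,q+r\leq g(q)+r$. This proves the Claim.

\smallskip
For (S), take $p=\ell$. The result is $\epsilon$ or the value of an exit. By
Lemma~\ref{l:absorb}(a), its length is at most
$g^c(m_\ell)\odot m_{\ell+1}\odot r$.

For (T), take $p=1+\max_i\ell_i$. Then $|\vec x^{\,t}|\leq m_p$ in every
round, and there are at most $m_p+2$ rounds. Each round evaluates a number of
tests, operands and exits that is bounded in terms of $e$. By
Lemma~\ref{l:absorb}(b), each of these has weight at most $g^c(m_p)$. The
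number of other nodes in a round is also bounded in terms of $e$. A string at
such a node is the final result or has length at most $|a|+m_p+2$. So the
weight is at most $C\cdot(m_p+2)\cdot g^c(m_p)$, with $C$ computable from $e$.
\end{proof}

\begin{theorem}[Polynomial boundedness]\label{t:bound}
From a derivation of $\Gamma\vdash e:(\vec\sigma)\to\N_\ell$ one can compute
a $c$ such that the following hold for all tame inputs $v_1,\dots,v_j$.

(a) The run terminates with CEK cost at most $G^c(0)$, where
\[
 G(n)=\bigl(n+2+\|v_1\|(n)+\dots+\|v_j\|(n)\bigr)^2 .
\]

(b) The result has length at most $G_\ell^c(0)\odot_\ell r$. Here $r$ is the
greatest length of an input of type $\N_\ell$, and $G_\ell$ is defined like
$G$, but omits those inputs and all inputs with tail above $\ell$.
\end{theorem}

\begin{proof}
Each input $v$ is $(G,0)$-bounded. If $v$ has arity $k$ and $n=|\vec x|$, then
$v\,\vec x$ has weight at most $2k+1+n+\|v\|(n)\leq G^{k+1}(n)$. So the inputs
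are $G^{d}$-feasible, where $d$ exceeds all the arities. Now (a) follows from
Proposition~\ref{p:good}, (T) and \eqref{e:cek}. The inputs are also
$(\ell,G_\ell,r)$-small, so (b) follows from (S).
\end{proof}

For fixed $c$, the expression $G^c(0)$ is a second-order polynomial in the
moduli of the inputs. Part (a) also bounds the cost of evaluating $e$ without
arguments: supply arguments that are constantly $\epsilon$, whose moduli
are~$0$.

\begin{scholium}
Proposition~\ref{p:good} allows inputs that are programs with run times of
their own. So it also bounds the cost of a combinator in terms of the sizes
and costs of its arguments, which is the job that potentials do in
\cite{DR07}. That paper proves further statements about its own auxiliary
objects: its time-complexity semantics is well defined and monotone, and its
size polynomials have labeled types. We construct neither object and do not
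reprove those statements.
\end{scholium}

\begin{remark}[Related work]
The form of (S) descends from Bellantoni and Cook's poly-max bound
\cite[Lemma 4.1]{BC92}. The use of $+$ at odd labels and $\vee$ at even ones,
and the plan of bounding a recursion's arguments one label at a time, are
Danner and Royer's \cite[\S\S8--10]{DR07}. They measure cost on evaluation
trees in \cite{DR09}. Kawamura and Steinberg \cite[\S2.2]{KS17} majorize a
given second-order polynomial by an iterate. The step taken here is to make
such iterates, for an arbitrary gauge, the induction hypothesis itself.
Aehlig and Schwichtenberg \cite{AS02} gave a direct proof in a similar spirit
for Hofmann's non-size-increasing calculus. Later characterizations of the
BFFs, such as \cite{KS20,HKMP25}, concern other formalisms.
\end{remark}

\section{Complexity-theoretic completeness}\label{S:comp}

\emph{Terminology:} A term is \emph{portable}, in a given context, when for
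each $\ell$ it has type $(\N_\ell,\dots,\N_\ell)\to\N_{\ell'}$ for some
$\ell'$. By \emph{Subsumption}, a portable term can be applied to operands of
any base types, and the label of the application can be chosen as a function
of theirs. Portable terms are closed under composition.

Let $E$ be even and $p\geq E$. Suppose $x:\N_E$ and $y_0:\N_p$, and suppose
$H:\N_p$ when $y:\N_p$. Define
\[
 \Iter(x,\,y.H,\,y_0)\;=\;
 \crec\;\epsilon\;\bigl(\lambda_r f.\,\lambda b,u,y.\;
   \cond{u}{f\;b\;(\mathsf d\,u)\;H}{y}\bigr)\;x\;x\;y_0 .
\]
With $f:(\N_E,\N_{E+1},\N_p)\to\N_p$, this term has type $\N_p$. Rounds
$0,\dots,|x|$ all pass the clock test, so it applies $y\mapsto H$ to $y_0$
exactly $|x|$ times. In particular,
\[
 \fn{sq}\;=\;\lambda x.\;
 \Iter\bigl(x,\;y.\,\Iter(x,\,y'.\,\conso\,y',\,y),\;\bo\bo\bigr)
\]
has type $\N_E\to\N_{E+1}$ for every even $E$, and $|\fn{sq}\;x|=|x|^2+2$.

\begin{lemma}\label{l:ptime}
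Each polynomial-time function on strings is computed by a closed portable
term.
\end{lemma}

\begin{proof}
Take a polynomial-time machine for the function with binary stacks
$y_1,\dots,y_n$. Keep its control state on one of the stacks, and let it
leave its output in $y_1$. Its halting test $T$, and the contents
$S_1,\dots,S_n$ of the stacks after one step, are given by terms built from
$\vec y$ and constants by $\op$'s and conditionals. These terms can be typed
at any odd label shared by the $y_i$.

Select a longest input by length tests, and apply $\fn{sq}$ to it a fixed
number of times. This gives a term $b_0$ whose length bounds the run time.
Whatever the label of the inputs, $b_0$ and the inputs have type $\N_E$ for
some even $E$. Give $b$ the type $\N_E$ and the stacks the type $\N_{E+1}$,
and apply
\[
 \crec\;\epsilon\;\bigl(\lambda_r f.\,\lambda b,\vec y.\;
   \cond{T}{y_1}{f\;b\;S_1\dots S_n}\bigr)
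\]
to $b_0$ and the initial stacks.
\end{proof}

\begin{theorem}\label{t:bff}
For each simple type $\sigma$ of level 1 or 2, the BFFs of type $\sigma$ are
exactly the functionals computed by closed \atr-expressions with unhindered
types of shape $\sigma$.
\end{theorem}

\begin{proof}
At an unhindered type all strings and oracles are tame inputs, and their
moduli are given by their lengths. So by Theorem~\ref{t:bound}(a), a closed
expression of such a type computes a BFF.

Conversely, let $F$ be a BFF. Declare its string arguments with type $\N_0$
and its oracle arguments with types $(\N_1,\dots,\N_1)\to\N_2$. The latter
shift to $(\N_{2i+1},\dots,\N_{2i+1})\to\N_{2i+2}$ for every $i$, so the
oracle variables are portable. Using polynomial-time tupling, merge the
strings into one string $x$, and merge the oracles $f_i$ into one unary oracle
$\varphi$ with $\varphi(\langle i,\vec y\rangle)=f_i(\vec y)$ and value
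$\epsilon$ elsewhere. By Lemma~\ref{l:ptime}, $x$ is the value of a base-type
term $X$, and $\varphi$ is computed by a portable term $O$. Rewriting the
queries of a machine for $F$ gives a machine $M$ that computes $F$ from
$\varphi$ and $x$, and that runs in second-order polynomial time on every
unary oracle.

Let $z_t$ code the list of $M$'s configurations through step $t$, so that
$|z_t|\geq t$. Let $\varphi_t$ agree with $\varphi$ on the queries answered in
those steps, and be $\epsilon$ elsewhere. The first $t$ steps of $M$ are the
same on $\varphi_t$ as on $\varphi$. Hence $|z_t|\leq Q(|\varphi_t|,|x|)$ for
a second-order polynomial $Q$ that depends only on $M$. By induction on $Q$,
there is a $d$, depending only on $Q$, such that
\begin{equation}\label{e:hist}
 |z_t|\leq g_t^{\,d}(|x|),\qquad\text{where }
 g_t(n)=\bigl(n+2+|\varphi_t|(n)\bigr)^2 .
\end{equation}

Lemma~\ref{l:ptime} provides portable terms for the following functions.
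\begin{itemize}
\item $\fn{init}\;x$ is $z_0$.
\item $\fn{halted}\;z$, $\fn{out}\;z$ and $\fn{query}\;z$ read the halting
 status, the output and the query tape from the last configuration in $z$.
\item $\fn{step}\;z\;w$ extends $z$ by one step, using $w$ as the oracle's
 answer if one is needed.
\item $\fn{best}\;z\;u$ is, among the queries of length at most $|u|$ that
 are answered in $z$, one with a longest answer. It is $\epsilon$ if there is
 no such query.
\item $\fn{pad}\;u\;w$ is a string of length $(|u|+2+|w|)^2$.
\end{itemize}
Define terms
\[
 U_0=X,\qquad
 U_{j+1}=\fn{pad}\;U_j\;\bigl(O\;(\down\;(\fn{best}\;z\;U_j)\;U_j)\bigr),\qquad
 \fn{fit}=\lambda z.\;\down\;z\;U_d .
\]
The $\down$ in $U_{j+1}$ changes no value, but it makes the label of each
$U_j$ independent of the label of $z$. So there is a single even $E$ such
that $\fn{fit}:\N_p\to\N_E$ for every $p$. By the choice of $\fn{best}$, we
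have $|\varphi(\fn{best}\;z_t\;u)|\geq|\varphi_t|(|u|)$. Thus, when $z=z_t$,
we have $|U_{j+1}|\geq g_t(|U_j|)$, and \eqref{e:hist} gives
$\fn{fit}\;z_t=z_t$. Now let
\[
 L=\crec\;\epsilon\;\bigl(\lambda_r f.\,\lambda z.\;
 \cond{\fn{halted}\;z}{z}
   {f\,(\fn{fit}\,(\fn{step}\;z\;(O\,(\fn{query}\;z))))}\bigr),
\]
which has type $\N_E\to\N_E$. Started on $z_0$, it has the argument $z_t$ in
round $t$. Since $|z_t|\geq t$, every round passes the clock test. Therefore
$\fn{out}\,(L\,(\fn{fit}\,(\fn{init}\;X)))$ computes $F$. Raise its label
above 2 and abstract over the arguments. The resulting type is unhindered.
\end{proof}

\begin{remark}[Related work]
Bounding a partial computation through the finite oracle $\varphi_t$ is an
idea of Kapron and Cook \cite{KC96}; see also \cite{KS20}. Irwin, Kapron and
Royer \cite{IKR01} give a tiered simulation of oracle machines by loop
programs.
\end{remark}

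\section{Troubles with Shift}\label{S:shift}

\begin{example}\label{e:false}
The term $J=\lambda u,x.\;\Iter(x,\;y.\,u\,\epsilon\,y,\;\epsilon)$ has the
first of the types
\[
 \bigl((\N_0,\N_2)\to\N_1,\;\N_0\bigr)\to\N_2
 \quad\propto\quad
 \bigl((\N_0,\N_2)\to\N_3,\;\N_0\bigr)\to\N_4 ,
\]
as one sees by taking $y:\N_1$. The relation $\propto$ holds here because
$D=1$. Indeed, in the notation of \cite[Definition 9]{DR07}, $\fn{undo}$ for
the parameter type sends $\N_2$ to $\N_0$ and is undefined on $\N_0$. The
second type is unhindered. But if $u(w,y)=\bo yy$, then
$|J\,u\,x|=2^{|x|}-1$, so $J$ is not a BFF. This shift violates only (P2).

The printed rule permits violations of the other two conditions as well. The
shift $(\N_1\to\N_1)\to\N_2\propto(\N_3\to\N_3)\to\N_2$ has $D=0$, since
$\fn{undo}$ is undefined for $\N_1\to\N_1$, and it violates (P1). Shifting $f$
from $\N_2\to\N_0$ to $\N_4\to\N_0$ violates (P3), and it types the divergent
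function $\crec\;\epsilon\;(\lambda_r f.\,\lambda x.\,f\,(\conso\,x))$.
\end{example}

In fact no excluded instance can be saved, apart from shifts of a type to
itself, which can be deleted from any derivation.

\begin{proposition}\label{p:forced}
Suppose $\gamma\propto\gamma'$, and extend \atr{} in one of two ways.

(a) The pair violates (P1) or (P2), and we admit this shift.

(b) The types differ, some derivation under the printed rules uses this shift
in violation of (P3), and we waive (P3) for this shift.

In either case some closed term of a type $\N_0\to\N_n$ has at least
exponential run time.
\end{proposition}

\begin{proof}
Write $\gamma=(\vec\sigma)\to\N_\ell$ and $\gamma'=(\vec\sigma')\to\N_{\ell'}$.
Let $p^+$ be the least odd number above $p$, so that
$\fn{sq}:\N_p\to\N_{p^+}$. Without oracles, a step lengthens a string by at
most one symbol. So it suffices to iterate $\fn{sq}$ at least $|x|$ times,
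where $x:\N_0$. Arguments that are not specified below are constantly
$\epsilon$.

\Case{(P1) fails}
Say $p=\tail(\sigma_i)<\ell$ and $p'=\tail(\sigma_i')\geq\ell'$. Let
$y:\N_{\ell'}$. If $p^+\leq\ell$, then
$\lambda\vec u.\,\fn{sq}\,(u_i\,\vec\epsilon)$ has type $\gamma$. Shift it and
apply it with $\lambda\vec z.\,y$ as its $i$-th argument. If $p^+>\ell$, then
$p$ is odd and $\ell=p+1$, so $p'$ is odd, $\ell'$ is even, and
$p'\geq(\ell')^+$. In that case shift $\lambda\vec u.\,u_i\,\vec\epsilon$ and
apply it with $\lambda\vec z.\,\fn{sq}\;y$ as its $i$-th argument. Either way
we obtain an $H:\N_{\ell'}$ that computes $\fn{sq}\;y$, and
$\Iter(x,\,y.H,\,\epsilon)$ does what is required.

\Case{(P2) fails}
Say that an argument of $\sigma_i$ has label $p>q=\tail(\sigma_i)$, while the
corresponding labels in $\sigma_i'$ satisfy $p'\leq q'$. For $u_i:\sigma_i$, a
permitted level-1 shift raises $p$ to $p+2\geq q^+$ and changes nothing else.
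So for $y:\N_q$, the term $H=u_i\,\epsilon\dots(\fn{sq}\;y)\dots\epsilon$ has
type $\N_q$. Then
$\lambda\vec u.\;\down\;\Iter(x,\,y.H,\,\epsilon)\;\epsilon$ has type
$\gamma$. Shift it, and supply for $u_i$ the projection onto the argument in
question. This projection has type $\sigma_i'$ because $p'\leq q'$.

\Case{(P3) is waived}
No rule on the path from a recursor to the body of its $\crec$ lowers the
tail, and the two ends of the path have the same type. So $\ell=\ell'$. The
types on the path have level at most 1. Hence some argument label $p$ of
$\gamma$, say the $i$-th, becomes at least $p+2\geq p^+$ in $\gamma'$. Let
$f:\N_0\to\gamma$, a type that satisfies \eqref{e:R}. Shifting $f\,b$ to
$\gamma'$ types
\[
 \crec\;\epsilon\;\bigl(\lambda_r f.\,\lambda b,\vec y.\;
   f\;b\;y_1\dots(\fn{sq}\;y_i)\dots y_k\bigr)\;x\;\vec\epsilon .\qedhere
\]
\end{proof}

\section{Conclusions}\label{S:finis}

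The feasibility of \atr{} rests on the order and parity of its labels, on
tail recursion, and on condition \eqref{e:R}. An invariant that records only
these features is preserved by every typing rule. We close with one
consequence and two limits of the argument.

\topic{A simpler rule}
The proof never uses clause (iii) of the shifts-to relation at level 2. Once
(P1)--(P3) are in place, that clause and the recursion defining $D$ can be
dropped there, and Theorems~\ref{t:bound} and~\ref{t:bff} still hold.

\topic{Sharper bounds}
The exponent $c$ does not distinguish a multiplication from an application of
an oracle's length. So our bounds do not relate the depth of a polynomial to
the label of a type, as the size types of \cite{DR07} are meant to do.

\topic{Other recursions}
We have treated the tail recursions of \cite{DR07}. The affine recursions of
\cite{DR09} may do further work after a recursive call returns, and the
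$\crec$ case would need an additional estimate to cover them.

\end{document}
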